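# Order Neutrality Is the Limit of Fair and Efficient Allocation: Goods, Chores and Mixed Manna

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which valuations allow indivisible items to be allocated both fairly and efficiently. Envy-freeness up to one item (EF1) and Pareto optimality are compatible for additive goods, additive chores and matroid rank valuations, but not for general submodular valuations. We show that the boundary is the class of *order-neutral submodular* valuations introduced by Cousins, Viswanathan and Zick. For any number of agents with such valuations, and with no restriction on marginal values, some fractionally Pareto optimal allocation is envy-free up to one good and one chore. This allocation is EF1 when all items are goods or all are chores. Conversely, take any class that is closed under a few standard operations and contains one valuation that is not order-neutral submodular. In that class Pareto optimality can force unbounded envy between two agents dividing chores, and fractional Pareto optimality can do the same for goods. We also compute an EF1 allocation of maximum welfare in polynomial time when marginal values lie in $\{-1,0,c\}$.

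## 1 Introduction

A basic question in fair allocation is whether fairness must cost efficiency. For indivisible items, the standard test is whether an allocation can be both envy-free up to one item (EF1) and Pareto optimal (PO).

Two families of valuations are known to pass this test. The first is additive valuations, for goods [7, 3] and for chores [16]. The second is submodular valuations with binary marginals, again for goods [2, 6] and for chores [4]. In all of these cases one can even obtain fractional Pareto optimality (fPO).

Caragiannis et al. [7] asked whether all submodular valuations pass. Mackenzie and Suzuki [15] recently showed that they do not. They also showed that EF1 and fPO are already incompatible for weighted matroid rank valuations. This leaves open what the two positive families have in common, and how far it extends.

Cousins, Viswanathan and Zick [9] introduced a class containing both families. A submodular valuation is *order-neutral* (ONSUB) if the multiset of marginal values collected while building a bundle does not depend on the order in which items are added. They used this property to compute leximin allocations when marginals lie in $\{-1,0,c\}$ for an integer $c$. They observed that those allocations need not be EF1, and they proposed the class for further study.

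We show that order neutrality is the property that makes almost envy-freeness compatible with efficiency.

### 1.1 Our Results

**Existence (Theorem 4.1).** Every instance with ONSUB valuations has an fPO allocation that is envy-free up to one good and one chore (EF[1,1]). Marginal values may be arbitrary reals, and an item may turn from a good into a chore as a bundle grows.

For goods, and for chores, the allocation is EF1. One theorem therefore covers all the existence results above and extends them to valuations that are neither additive nor binary. For mixed manna, EF[1,1] cannot be strengthened to EF1, since EF1 and fPO conflict even for additive mixed manna [15].

**Impossibility (Theorem 6.1).** Call a class of valuations *closed* if it is preserved by renaming items, restriction, endowment, merging and rescaling. The ONSUB class is closed. Suppose a closed class contains any valuation that is not ONSUB. Then for every $k$ it contains two instances, each with two agents:

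- a chores instance in which no PO allocation is envy-free up to $k$ items;
- a goods instance in which no fPO allocation is envy-free up to $k$ items.

So ONSUB is the unique largest closed class with the guarantee, and there is no intermediate regime of bounded envy.

**An algorithm (Theorem 5.1).** For ONSUB valuations with marginals in $\{-1,0,c\}$, where $c>0$ is arbitrary, an EF1 allocation of maximum utilitarian welfare can be computed in polynomial time.

We also prove the conjecture of [9] that ONSUB valuations are gross substitutes (Lemma 3.2).

Theorem 4.1 is an existence result and does not give an efficient algorithm. For goods, our impossibility result concerns fPO and not PO.

### 1.2 Our Techniques

**Decomposition by price.** At any prices, the demand of an ONSUB agent splits into independent choices, one for each price level (Lemma 3.3). An agent can therefore substitute one item for another only if the two have the same price. This fails for general gross substitutes, where a chain of substitutions can move an arbitrarily large amount of value in one indivisible step.

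**Perturbation within the class.** Perturbing the values of individual items destroys order neutrality. We instead perturb the multiset of marginal values (Lemma 3.4), which in matroid terms is a sequence of Higgs lifts [12]. Afterwards the ties between agents and price levels form a forest, and the options at each level are the bases of a matroid.

**A fixed point followed by exchanges.** We choose welfare weights by a fixed-point argument. We then balance spending by basis exchanges, working down the forest.

### 1.3 Related Work

Certifying EF1 by comparing prices is due to Barman, Krishnamurthy and Vaish [3]. Igarashi and Meunier [13] applied a fixed-point theorem to welfare weights. Mahara [16] combined such a theorem with prices and an acyclic tie graph to settle additive chores. Our existence proof follows his outline, and the new work is the structure that lets it run without additivity. Barman and Verma [5] used related methods for additive mixed manna, with a fairness notion that lets an agent add an item to her own bundle or drop one from it. The notion EF[1,1] is from [21].

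Counterexamples beyond additivity appear in [15] and [8]. Mackenzie and Suzuki [15] also prove that EF1 and PO are compatible for weighted matroid rank valuations when all agents share the same item weights. That result restricts the profile of valuations, whereas we let each agent choose freely from a class.

The complexity of egalitarian allocations with three marginal values was studied further in [10, 23]. In particular, every submodular valuation with marginals in $\{-1,0,c\}$ and $c>1$ is order-neutral [10], so Theorem 5.1 applies to all of them.

## 2 Preliminaries

There is a set $N=[n]$ of agents and a set $O$ of $m$ items. We write $S+o$ and $S-o$ for $S\cup\{o\}$ and $S\setminus\{o\}$. A *valuation* is a function $v:2^O\to\mathbb R$ with $v(\emptyset)=0$. Its marginals are $\Delta_v(S,o)=v(S+o)-v(S)$ for $o\notin S$.

An *allocation* $X=(X_1,\dots,X_n)$ is a partition of $O$, so every item is allocated. In a *goods* instance all marginals are nonnegative. In a *chores* instance all are nonpositive.

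### 2.1 Valuation Functions

A valuation is *submodular* if $\Delta_v(S,o)\ge\Delta_v(T,o)$ whenever $S\subseteq T$ and $o\notin T$.

**Definition 2.1 ([9]).** Adding the items of $S$ one at a time produces $|S|$ marginal values. A submodular valuation is *order-neutral* (ONSUB) if, for every $S$, this multiset is the same for all orders. We denote it by $\vec v(S)$ and call its members *entries*.

Thus $\vec v(S+o)$ is $\vec v(S)$ with the entry $\Delta_v(S,o)$ added. Let $\beta^\tau(S)$ count the entries of $\vec v(S)$ that are at least $\tau$, and let $\beta^{>\tau}(S)$ count those greater than $\tau$. Then

$$\beta^\tau(S+o)-\beta^\tau(S)=\mathbb 1\{\Delta_v(S,o)\ge\tau\}.$$

Hence each $\beta^\tau$ is a matroid rank function [9], and we identify it with its matroid. The same holds for $\beta^{>\tau}$. We often use the following consequence: *spanning is preserved when the threshold rises, and independence is preserved when it falls.*

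**Example 2.2.** Additive valuations are ONSUB, as are all submodular valuations with only two marginal values [9]. So is $\phi(r(S))-\lambda|S|$, for any matroid rank function $r$, any concave nondecreasing $\phi$ with $\phi(0)=0$, and any real $\lambda$. A sum of ONSUB valuations on disjoint sets of items is ONSUB. A unit-demand valuation with item values $2$ and $1$ is not, since the two orders give $\{2,0\}$ and $\{1,1\}$.

### 2.2 Fairness and Efficiency Objectives

Consider the requirement that for all $i,j\in N$ there are $C\subseteq X_i$ and $G\subseteq X_j$ with

$$v_i(X_i\setminus C)\ge v_i(X_j\setminus G).$$

The allocation $X$ is *EFk* if this holds with $|C|+|G|\le k$ [1]. It is *EF[1,1]* if it holds with $|C|\le1$ and $|G|\le 1$. In a goods instance we may take $C=\emptyset$, and in a chores instance we may take $G=\emptyset$. In both cases EF[1,1] is the same as EF1.

An allocation is *PO* if no allocation is at least as good for every agent and strictly better for one. It is *fPO* if no lottery over allocations has this property in expectation. Any maximizer of $\sum_i w_iv_i(X_i)$ with all $w_i>0$ is fPO.

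### 2.3 Prices and Matroid Union

Given prices $p\in\mathbb R^O$, write $p(S)=\sum_{o\in S}p_o$. A bundle is *demanded* under $u$ if it maximizes $u(S)-p(S)$. For distinct $a,b\notin S$, define the symmetric quantity

$$\kappa^S_{ab}=\Delta_v(S,a)-\Delta_v(S+b,a).$$

A valuation is submodular exactly when all these numbers are nonnegative. We use three standard facts.

**Fact 2.3 ([20]; see [19]).** A submodular valuation is gross substitutes if and only if $\kappa^S_{ab}\ge\min\{\kappa^S_{ad},\kappa^S_{bd}\}$ for all $S$ and all distinct $a,b,d\notin S$.

**Fact 2.4 ([14, 11]).** Let $u_1,\dots,u_n$ be gross substitutes, and let $W(S)$ be the largest total value of a partition of $S$ among the agents. Set $p_o=W(O)-W(O-o)$. An allocation maximizes $\sum_iu_i(X_i)$ if and only if every $X_i$ is demanded under $u_i$ at $p$.

These are the largest Walrasian prices. The fact is usually stated for monotone valuations. The general case follows by adding $\lambda|S|$ to every valuation for a large $\lambda$, which adds $\lambda$ to every price.

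**Fact 2.5 (matroid union; see [18]).** Given matroids with rank functions $r_1,\dots,r_n$, the unions of one independent set from each form a matroid. Its rank function is $S\mapsto\min_{T\subseteq S}\big(|S\setminus T|+\sum_ir_i(T)\big)$.

## 3 Understanding ONSUB Valuations

We begin with a local test for order neutrality.

**Lemma 3.1.** A submodular valuation is order-neutral if and only if $\kappa^S_{ab}>0$ implies $\Delta_v(S,a)=\Delta_v(S,b)$.

*Proof.* Any two orders are connected by swaps of adjacent items. Suppose $a$ and $b$ come directly after $S$. Write $x=\Delta_v(S,a)$, $y=\Delta_v(S,b)$ and $\kappa=\kappa^S_{ab}$. Swapping them replaces the marginals $\{x,y-\kappa\}$ by $\{y,x-\kappa\}$. These multisets agree exactly when $\kappa=0$ or $x=y$. ∎

**Lemma 3.2.** Every ONSUB valuation is gross substitutes.

*Proof.* We check Fact 2.3. Let $\mu=\min\{\kappa^S_{ad},\kappa^S_{bd}\}$, and assume $\mu>0$. By Lemma 3.1, the items $a,b,d$ have the same marginal $x$ at $S$.

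Take $\tau\in(x-\mu,x]$ and contract $S$ in $\beta^\tau$. None of the three items is a loop, and both $a$ and $b$ are parallel to $d$. So $a$ is parallel to $b$, which means $\Delta_v(S+b,a)<\tau$. This holds for every such $\tau$, so $\kappa^S_{ab}\ge\mu$. ∎

The containment is strict by Example 2.2.

We next describe demand. Fix an ONSUB valuation $u$ and prices $p$, and let $P_\tau=\{o:p_o<\tau\}$. A *level* is a number $\pi$ that is the price of some item, and $E_\pi$ is the set of items with that price.

Let $H_\pi$ and $H'_\pi$ be the matroids on $E_\pi$ obtained from $\beta^\pi$ and $\beta^{>\pi}$ by contracting $P_\pi$ and restricting to $E_\pi$. Call $T\subseteq E_\pi$ *admissible* if it is independent in $H_\pi$ and spanning in $H'_\pi$. Every basis of either matroid is admissible.

**Lemma 3.3.** For a bundle $S$, the following are equivalent.

(a) $S$ is demanded.

(b) $\beta^\tau(S)=\beta^\tau(P_\tau)+|S\setminus P_\tau|$ for every real $\tau$.

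(c) $S\cap E_\pi$ is admissible for every level $\pi$.

*Proof.* For every $S$ and $\tau$,

$$\beta^\tau(S)\le\beta^\tau(S\cap P_\tau)+|S\setminus P_\tau|\le\beta^\tau(P_\tau)+|S\setminus P_\tau|. \tag{1}$$

Both inequalities are tight exactly when, in $\beta^\tau$, the set $S\cap P_\tau$ spans $P_\tau$ and $S\setminus P_\tau$ is independent after contracting $P_\tau$.

*(b) implies (c).* Taking $\tau=\pi$ shows that $S\cap E_\pi$ is independent in $H_\pi$. Taking $\tau$ slightly above $\pi$ shows that $S\cap(P_\pi\cup E_\pi)$ spans $P_\pi\cup E_\pi$ in $\beta^{>\pi}$. So $S\cap E_\pi$ is spanning in $H'_\pi$.

*(c) implies (b).* Fix $\tau$. For a level $\pi<\tau$, the set $P_\pi\cup(S\cap E_\pi)$ spans $E_\pi$ in $\beta^{>\pi}$, and therefore in $\beta^\tau$. By induction over these levels, $S\cap P_\tau$ spans $P_\tau$.

For a level $\pi\ge\tau$, the items of $S\cap E_\pi$ have marginals at least $\pi$ when added one at a time to $P_\pi$. By submodularity, the same is true when they are added to $S\cap P_\pi$. So every item of $S\setminus P_\tau$ raises $\beta^\tau$ by one, and (1) is tight.

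*(a) is equivalent to (b).* The multiset $\vec u(S)$ has $|S|$ entries, and they sum to $u(S)$. Hence

$$u(S)-p(S)=\int_{-\infty}^{\infty}\big(\beta^\tau(S)-|S\setminus P_\tau|\big)\,d\tau\le\int_{-\infty}^{\infty}\beta^\tau(P_\tau)\,d\tau .$$

Some bundle satisfies (c), and hence (b), so the bound is attained. Therefore $S$ is demanded exactly when (1) is tight for almost every $\tau$. Both sides of (b) are left-continuous step functions of $\tau$, so this is equivalent to (b). ∎

Finally, the entries of $\vec v(O)$ can be changed without leaving the class.

**Lemma 3.4.** Let $v$ be ONSUB, and let $a_1\ge\dots\ge a_m$ be the entries of $\vec v(O)$. For any $a'_1>\dots>a'_m$ there is an ONSUB valuation $v'$ such that $\vec v'(O)$ has entries $a'_1,\dots,a'_m$, and $|v'(S)-v(S)|\le m\max_k|a'_k-a_k|$ for all $S$.

*Proof.* For each value $\tau$, the indices $k$ with $a_k=\tau$ form an interval $I_\tau$. Let $D_\tau(S)$ be the number of entries of $\vec v(S)$ equal to $\tau$. This number is nondecreasing in $S$ and is at most $|I_\tau|$.

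Let $I(S)$ consist of the first $D_\tau(S)$ indices of each $I_\tau$, and define $v'(S)=\sum_{k\in I(S)}a'_k$. Since $v(S)=\sum_{k\in I(S)}a_k$, the error bound holds.

Adding $o$ to $S$ adds exactly one index to $I(S)$, namely $k(S,o)=\min I_\tau+D_\tau(S)$ with $\tau=\Delta_v(S,o)$. If $S$ grows, then either $\tau$ decreases, or $\tau$ stays the same and $D_\tau(S)$ does not decrease. In both cases $k(S,o)$ does not decrease, so $v'$ is submodular. In any order, the marginals collected while building $S$ are the numbers $a'_k$ with $k\in I(S)$. So $v'$ is order-neutral. ∎

## 4 Fair and Efficient Allocations with ONSUB Valuations

**Theorem 4.1.** Every instance with ONSUB valuations has an allocation that is EF[1,1] and fPO. In particular, every such goods instance and every such chores instance has an allocation that is EF1 and fPO.

Call an instance *generic* if the $nm$ entries of $\vec v_1(O),\dots,\vec v_n(O)$ are algebraically independent over $\mathbb Q$. In particular, they are then distinct and nonzero. The proof has three phases. The first chooses welfare weights, the second balances a generic instance at those weights, and the third removes genericity.

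Fix $\eta>0$, and let $B$ bound the absolute value of every marginal. For a weight vector $w$ in the simplex $\Sigma=\{w\ge0:\sum_iw_i=1\}$, put $u_i=w_iv_i$. Let $p=p(w)$ be the prices of Fact 2.4, which applies by Lemma 3.2. These prices are continuous in $w$. An allocation is *optimal* at $w$ if it maximizes $\sum_iu_i(X_i)$.

For a bundle $S$, define

$$
\begin{aligned}
s_i(S)&=p(S)+\eta w_i, &\qquad \gamma_i(S)&=\max_{C\subseteq S,\ |C|\le1}\big(u_i(S\setminus C)-u_i(S)\big),\\
U_i(S)&=s_i(S)+\gamma_i(S), & L_i(S)&=\min_{G\subseteq S,\ |G|\le 1}s_i(S\setminus G).
\end{aligned}
$$

Here $U_i$ is the agent's spending plus the relief from dropping her worst item, and $L_i$ is her spending without her most expensive good. Note that $L_i\le s_i\le U_i$. The term $\eta w_i$ will keep the weights away from zero.

**Lemma 4.2.** Suppose $w>0$, the allocation $X$ is optimal, and $L_j(X_j)\le U_i(X_i)$ for all $i,j$. Then there are sets $C_i,G_i\subseteq X_i$, each of size at most one, such that for all $i,j$,

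$$v_i(X_j\setminus G_j)\le v_i(X_i\setminus C_i)+\eta .$$

*Proof.* Let $C_i$ and $G_j$ attain the extrema defining $\gamma_i(X_i)$ and $L_j(X_j)$. Since $X_i$ is demanded,

$$
\begin{aligned}
u_i(X_j\setminus G_j)-u_i(X_i\setminus C_i)&\le p(X_j\setminus G_j)-p(X_i)-\gamma_i(X_i)\\
&=L_j(X_j)-U_i(X_i)+\eta(w_i-w_j)\;\le\;\eta w_i .
\end{aligned}
$$

Divide by $w_i$. ∎

### 4.1 Phase 1: Choosing the Weights

Let $\omega=\eta\big/\big(n((2m+1)B+\eta)\big)$.

**Lemma 4.3.** There is a $w\in\Sigma$ with all $w_i\ge\omega$ such that, for every agent $i$, some allocation $X^i$ that is optimal at $w$ satisfies $U_i(X^i_i)=\min_jU_j(X^i_j)$.

*Proof.* Let $\Sigma_i$ be the set of weight vectors at which such an allocation $X^i$ exists. There are finitely many allocations and all the functions involved are continuous in $w$. So the sets $\Sigma_i$ are closed, and they cover $\Sigma$.

Apply Kakutani's fixed-point theorem to the correspondence that maps $w$ to the convex hull of the unit vectors indexed by $\{i:w\in\Sigma_i\}$. A fixed point $w$ lies in $\Sigma_i$ whenever $w_i>0$.

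Let $h$ have the largest weight and $\ell$ the smallest. Then $w_h\ge1/n$, so $w\in\Sigma_h$. Let $X$ be a witness.

Any item $o$ can be added to the bundle of $\ell$ in an optimal partition of $O-o$. So $p_o\ge-Bw_\ell$ for every $o$. Since $X_\ell$ is demanded, we also have $p(X_\ell)\le u_\ell(X_\ell)\le mBw_\ell$. Therefore

$$\eta/n-mBw_\ell\le U_h(X_h)\le U_\ell(X_\ell)\le mBw_\ell+\eta w_\ell+Bw_\ell .$$

This gives $w_\ell\ge\omega$. All weights are thus positive, so $w$ lies in every $\Sigma_i$. ∎

### 4.2 Phase 2: Balancing along a Forest

Now assume the instance is generic, and fix the weights from Lemma 4.3. Write $H_{i,\pi}$ and $H'_{i,\pi}$ for the matroids of Lemma 3.3 under $u_i$. By Fact 2.4 and Lemma 3.3, an optimal allocation is obtained by partitioning each $E_\pi$ into admissible sets. The choices at different levels are independent.

For $T\subseteq E_\pi$, let $D(T)$ be the rank of $T$ in $H_{i,\pi}$ minus its rank in $H'_{i,\pi}$. This counts the entries equal to $\pi$ that appear when $T$ is added to $P_\pi$. So $D$ is nondecreasing. It is at most one, because the entries of $\vec u_i(O)$ are distinct.

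Say that $i$ is *tied* at $\pi$ if $D(E_\pi)=1$. There are two cases.

- If $i$ is not tied, her two matroids coincide, and her admissible sets are their bases.
- If $i$ is tied, then $\pi$ is an entry of $\vec u_i(O)$, so $\pi\ne0$. Her admissible sets are the bases of $H'_{i,\pi}$ and the bases of $H_{i,\pi}$. The latter have one more item.

A tied agent is *high* at $\pi$ if her admissible set has the size with the greater total price. This is the larger size when $\pi>0$ and the smaller size when $\pi<0$. Otherwise she is *low*.

**Lemma 4.4.** The bipartite graph joining each agent to the levels at which she is tied is a forest.

*Proof.* Suppose there is a cycle $\pi_1,i_1,\pi_2,i_2,\dots,\pi_r,i_r,\pi_{r+1}=\pi_1$. Each $\pi_q/\pi_{q+1}$ is a ratio of two different entries of $\vec v_{i_q}(O)$. The agents are distinct and the product of these ratios is $1$. This contradicts algebraic independence. ∎

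**Lemma 4.5.** Fix a level $\pi$. As the optimal allocation varies, the sets of agents who are high at $\pi$ are the bases of a matroid.

*Proof.* For each tied agent $i$, introduce a new element $e_i$. Define a function $r_i$ on subsets of $E_\pi+e_i$ as follows. For $T\subseteq E_\pi$, let $r_i(T)$ be the rank of $T$ in $H_{i,\pi}$, and let $r_i(T+e_i)$ be one plus its rank in $H'_{i,\pi}$.

The marginal of $e_i$ at $T$ is $1-D(T)$, which lies in $\{0,1\}$ and is nonincreasing in $T$. It follows that $r_i$ is a matroid rank function. Its bases are the larger admissible sets, together with the sets $T+e_i$ for which $T$ is a smaller admissible set. For an agent who is not tied, let $r_i$ be the rank function of $H_{i,\pi}$.

Take the union of these $n$ matroids. A partition of $E_\pi$ into admissible sets exists, so the matroids have pairwise disjoint bases. Hence the bases of the union are exactly the disjoint unions of one basis from each. Those that contain $E_\pi$ arise exactly from the partitions of $E_\pi$ into admissible sets.

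Now contract $E_\pi$. The bases of the resulting matroid are the possible sets of tied agents who hold the smaller size. Their complements are the bases of the dual matroid. One of these two families is the family in the statement. ∎

**Lemma 4.6.** On bundles demanded by $i$, the values $U_i$ and $L_i$ depend only on the set of levels at which $i$ is high. Suppose $S$ and $S'$ are demanded, and their sets of high levels differ only in that $i$ is high at $\pi$ in $S$ and low at $\pi$ in $S'$. Then

$$L_i(S)\le U_i(S')\le U_i(S).$$

*Proof.* The high levels determine how many items the bundle contains at each price. This determines $s_i$ and $L_i$. By Lemma 3.3(b) it also determines the multiset $\vec u_i(S)$, and one additional item at level $\pi$ adds exactly one entry equal to $\pi$.

We claim that $\gamma_i(S)$ is the maximum of $0$ and the negatives of the entries of $\vec u_i(S)$. Indeed, the marginal of an item added last is an entry. Conversely, by submodularity, moving an item to the last position cannot raise its marginal. This proves the claim, and with it the first assertion.

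If $\pi>0$, then $s_i(S')=s_i(S)-\pi$ and $\gamma_i(S')=\gamma_i(S)$. The bundle $S$ contains an item of price $\pi$, so $L_i(S)\le s_i(S')\le U_i(S')\le U_i(S)$.

If $\pi<0$, then $s_i(S')=s_i(S)+\pi$ and $\gamma_i(S')=\max\{\gamma_i(S),-\pi\}$. So $U_i(S')=s_i(S)+\max\{\gamma_i(S)+\pi,0\}$, which lies between $s_i(S)$ and $U_i(S)$. ∎

Every set of tied levels is the set of high levels of some bundle demanded by $i$. So Lemma 4.6 implies that $U_i$ is nondecreasing in the set of high levels.

**Lemma 4.7.** There are an optimal allocation $X$ and a number $t$ with $L_i(X_i)\le t\le U_i(X_i)$ for all $i$.

*Proof.* Let $t$ be the maximum of $\min_iU_i(X_i)$ over optimal allocations, and start from an allocation $X$ attaining it. The allocations of Lemma 4.3 satisfy

$$U_i(X^i_i)\le t\qquad\text{for every } i. \tag{2}$$

Root each tree of the forest that contains an agent at one of its agents. Process the agents in order of depth. We maintain that $X$ is optimal and that $U_j(X_j)\ge t$ for all $j$. When processing $i$, we repeat the following step while $L_i(X_i)>t$.

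We first claim that there is a child level $\pi$ of $i$ at which she is high in $X$ and low in $X^i$. Suppose not. If $i$ has a parent level and is high there, let $S'$ be a demanded bundle obtained from $X_i$ by making her low at that level. Otherwise let $S'=X_i$. In either case $L_i(X_i)\le U_i(S')$. Every high level of $S'$ is a high level of $X^i_i$, so (2) gives

$$t<L_i(X_i)\le U_i(S')\le U_i(X^i_i)\le t,$$

a contradiction. This proves the claim.

Apply basis exchange in the matroid of Lemma 4.5 to the high sets of $X$ and $X^i$ at $\pi$. We obtain a new partition of $E_\pi$ into admissible sets. In it $i$ becomes low, one other agent $k$ becomes high, and nobody else's number of items changes. Update $X$ accordingly.

By Lemma 4.6, the new value of $U_i$ is at least the old value of $L_i$, and so exceeds $t$. The value $U_k$ does not decrease. The values $U_j$ and $L_j$ of all other agents are unchanged, even if their bundles change. So the invariant is maintained.

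Each step removes one high level of $i$, so the loop ends with $L_i(X_i)\le t$. The agent $k$ is a child of $\pi$ and has not yet been processed. Hence $L_i$ never changes after $i$ has been processed. ∎

### 4.3 Phase 3: Removing Genericity

*Proof of Theorem 4.1.* Choose $\eta>0$ smaller than every positive difference $v_i(S)-v_i(T)$. Tuples of algebraically independent numbers are dense. So Lemma 3.4 gives generic ONSUB instances $v^{(r)}$ that converge to $v$, with a common bound $B$ on their marginals.

Apply Lemmas 4.3, 4.7 and 4.2 to each $v^{(r)}$. We obtain weights $w^{(r)}$ with all coordinates at least $\omega$, an optimal allocation, and sets $C_i$ and $G_i$. The bound $\omega$ does not depend on $r$. Pass to a subsequence on which the allocation $X$ and these sets are constant and the weights converge to some $w$.

In the limit, $X$ maximizes $\sum_iw_iv_i(X_i)$ with all $w_i\ge\omega>0$. So $X$ is fPO. Moreover,

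$$v_i(X_j\setminus G_j)-v_i(X_i\setminus C_i)\le\eta\qquad\text{for all } i,j.$$

By the choice of $\eta$, the left side is at most $0$. So $X$ is EF[1,1]. ∎

## 5 EF1 Allocations with $\{-1,0,c\}$-ONSUB Valuations

For the marginal values studied in [9], the price decomposition gives EF1 even with goods and chores together. The last step pairs two opposite priority orders, as in the double round robin of Aziz et al. [1].

**Theorem 5.1.** Let $c>0$. For ONSUB valuations with marginals in $\{-1,0,c\}$, an EF1 allocation maximizing $\sum_iv_i(X_i)$ can be computed in polynomial time with value queries.

*Proof.* Welfare can be maximized in polynomial time for gross substitutes [19]. Compute a maximizer $X$ and the prices of Fact 2.4 for $u_i=v_i$. Let $O^+$, $O^0$ and $O^-$ be the sets of items with positive, zero and negative price.

We have $v_i(S)=c\beta_i^c(S)+\beta_i^0(S)-|S|$. Let $r_i$ be the matroid on $O^+$ obtained from $\beta_i^c$ by contracting $O\setminus O^+$. Put $K_i=c\beta_i^c(O\setminus O^+)$ and $b_i=\beta_i^0(O^-)$. Every bundle $S$ satisfies

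$$v_i(S)\le K_i+c\,r_i(S\cap O^+)-\max\{0,\,|S\cap O^-|-b_i\}. \tag{3}$$

Apply Lemma 3.3(b) at $\tau=0$ and at $\tau$ slightly above $0$. It shows that $X_i\cap O^+$ is independent in $r_i$, and that $X_i$ contains a $\beta_i^0$-basis $B_i$ of $O^-$. It also shows that $A_i=B_i\cup(X_i\cap O^0)$ is independent in $\beta_i^0$ and spans $O\setminus O^+$ in $\beta_i^c$. Hence, for every $r_i$-independent set $T$ and every $F\subseteq O^-\setminus B_i$,

$$v_i(A_i\cup T\cup F)=K_i+c|T|-|F|. \tag{4}$$

Give $A_i$ to each agent $i$. We reallocate the other items in two steps.

*Items of positive price.* Compute disjoint $r_i$-independent sets $T_i\subseteq O^+$ whose sizes are leximin, with ties broken lexicographically in favor of lower indices. This takes polynomial time and maximizes the total size [2, 22]. So the sets $T_i$ cover $O^+$.

If $r_i(T_j)>|T_i|$, then some item can move from $T_j$ to $T_i$ while keeping both sets independent. The choice of the sets then forces $|T_j|=|T_i|+1$ and $j<i$.

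*Remaining items of negative price.* Give these out one at a time, each to an agent who holds the fewest items of $O^-$, with ties going to the lowest index. Let $F_i$ be the set that $i$ receives, and put $q_i=b_i+|F_i|$. If $F_i\ne\emptyset$, then $q_i\le q_j$ for $j<i$, and $q_i\le q_j+1$ for $j>i$.

By (4), the new allocation has the same welfare as $X$. To check EF1 for the pair $i,j$, compare (4) for the bundle of $i$ with (3) for the bundle of $j$. If $j<i$, the last terms cause no envy, and removing one item of $T_j$ removes any envy caused by the middle terms. If $j>i$, the middle terms cause no envy, and removing one item of $F_i$ removes any envy caused by the last terms. ∎

## 6 Impossibility without Order Neutrality

We now consider valuations on arbitrary finite sets of items. A class of valuations is *closed* if it is preserved by renaming items and by the following operations.

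- **Restriction** to a subset of the items.
- **Endowment** with a set $T$, which gives $S\mapsto v(S\cup T)-v(T)$ on the other items.
- **Rescaling**, which gives $S\mapsto\lambda v(S)+\mu|S|$ for $\lambda>0$ and real $\mu$.
- **Merging** of $v$ on $O$ with $v'$ on $O'$. The value of $S\subseteq O\cup O'$ is the maximum of $v(T)+v'(T')$ over partitions of $S$ into $T\subseteq O$ and $T'\subseteq O'$.

Endowment and merging are the usual operations for building gross substitutes [17]. Merging on disjoint item sets is the direct sum. Rescaling changes the unit of value and the point at which a good becomes a chore.

**Theorem 6.1.** The class of ONSUB valuations is closed. If a closed class contains a valuation that is not ONSUB, then for every $k$ it contains the valuations of

(a) a two-agent chores instance with no allocation that is EFk and PO, and

(b) a two-agent goods instance with no allocation that is EFk and fPO.

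We prove this in three lemmas.

**Lemma 6.2.** The class of ONSUB valuations is closed.

*Proof.* Lemma 3.1 handles restriction, endowment, rescaling and direct sums. For merging, we may assume that $v_1$ and $v_2$ have the same item set. Otherwise, extend each of them additively, giving a very negative value to the missing items.

Let $W$ be the merge. For a set $S$, define

$$g_\tau(T)=\beta_1^\tau(T)+\beta_2^\tau(T)-|T|,\qquad \rho^\tau(S)=|S|+\min_{T\subseteq S}g_\tau(T).$$

By Fact 2.5, $\rho^\tau$ is a matroid rank function, and every partition $(X_1,X_2)$ of $S$ satisfies $\beta_1^\tau(X_1)+\beta_2^\tau(X_2)\le\rho^\tau(S)$. For an optimal partition, Fact 2.4 and Lemma 3.3(b) give equality, by taking $T=P_\tau$. So $W(S)$ is the sum of a multiset $M(S)$ of $|S|$ numbers, exactly $\rho^\tau(S)$ of which are at least $\tau$.

Let $\tau<\sigma$ and $o\notin S$. Let $T$ minimize $g_\tau$ over subsets of $S+o$, and let $T'$ minimize $g_\sigma$ over subsets of $S$. The function $g_\sigma$ is submodular and $g_\tau-g_\sigma$ is nondecreasing. Hence

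$$g_\sigma(T\cup T')-g_\sigma(T')\le g_\sigma(T)-g_\sigma(T\cap T')\le g_\tau(T)-g_\tau(T\cap T').$$

Since $T\cup T'\subseteq S+o$ and $T\cap T'\subseteq S$, this gives $\rho^\sigma(S+o)-\rho^\sigma(S)\le\rho^\tau(S+o)-\rho^\tau(S)$.

These increments lie in $\{0,1\}$ and are nonincreasing in the threshold. So $M(S+o)$ is $M(S)$ with one number added, and that number must be $\Delta_W(S,o)$. Thus the marginals collected while building $S$ form $M(S)$ in every order. Also, $\Delta_W(S,o)\ge\tau$ exactly when $o$ raises $\rho^\tau$ at $S$, so $W$ is submodular. ∎

An *$(x,y,\kappa)$-gadget* is the valuation $f$ on two items $a,b$ with $f(\{a\})=x$, $f(\{b\})=y$ and $f(\{a,b\})=x+y-\kappa$.

**Lemma 6.3.** A closed class containing a valuation that is not ONSUB contains $(0,-1,\kappa)$-gadgets with arbitrarily large $\kappa$.

*Proof.* By Lemma 3.1, endowment and restriction yield an $(x,y,\kappa_0)$-gadget in which either $\kappa_0<0$, or $\kappa_0>0$ and $x\ne y$. After renaming and rescaling, we obtain a $(\delta,0,\kappa_0)$-gadget $f$ on items $a,z$ with $\delta\ge0$. In both cases $\zeta=\max\{\delta,\delta-\kappa_0\}$ is positive.

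Take $0<\lambda<1$. Merge $f$ with a copy of $\lambda f$ on items $b,z$, and then endow the result with $z$. The item $z$ goes to whichever part gains more from it. So the resulting valuation $g$ satisfies

$$g(\{a\})=\zeta,\qquad g(\{b\})=\lambda\zeta,\qquad g(\{a,b\})=\zeta+\lambda\zeta-\lambda|\kappa_0| .$$

Subtract $\zeta|S|$ and divide by $(1-\lambda)\zeta$. This gives a $(0,-1,\kappa)$-gadget with $\kappa=\lambda|\kappa_0|/((1-\lambda)\zeta)$, which tends to infinity as $\lambda\to1$. ∎

Given a gadget with $x>y$ and $\kappa>0$, and an integer $K\ge2$, the *cycle instance* has items $a_1,b_1,\dots,a_K,b_K$. Agent 1 has the direct sum of the gadget over the pairs $\{a_r,b_r\}$. Agent 2 has the direct sum over the pairs $\{a_{r+1},b_r\}$, with indices modulo $K$.

**Lemma 6.4.** Fix $k$.

(a) For a $(0,-1,\kappa)$-gadget with $\kappa>K>k$, no allocation of the cycle instance is EFk and PO.

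(b) For any gadget with $x>y$ and $\kappa>0$, and all large $K$, no allocation of the cycle instance is EFk and fPO.

*Proof.* Let $d(X)$ count the pairs that lie entirely in the bundle of the agent to whom the pair belongs. Then

$$v_1(X_1)+v_2(X_2)=K(x+y)-\kappa\,d(X).$$

Suppose $d(X)=0$. If $b_r\in X_1$, then $a_r\in X_2$, and hence $b_{r-1}\in X_1$. So agent 1 holds either all the $b$'s and no $a$, or no $b$. In the latter case she holds all the $a$'s. There are therefore exactly two allocations with $d(X)=0$. We call them *extreme*. Their utility vectors are $(Kx,Ky)$ and $(Ky,Kx)$.

(a) If $d(X)>0$, some agent has utility below $-K$, and the other has utility at most $0$. The extreme allocation that gives the first agent all the $b$'s dominates $X$. So only extreme allocations can be PO. In each of them, one agent has utility $-K$ and values every subset of the other bundle at $0$. Removing $k<K$ items leaves her envious.

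(b) For either agent, the number of her pairs inside $X_1$ minus the number inside $X_2$ equals $|X_1|-K$. Both agents have the same singleton values. Hence the difference

$$\Gamma=v_i(X_1)-v_i(X_2)$$

is the same for $i=1$ and $i=2$. If $X$ is EFk, then $|\Gamma|\le kB$, where $B$ bounds the absolute value of the gadget's marginals. By submodularity, $v_i(X_1)+v_i(X_2)\le K(x+y)$. So once $K(x-y)>kB$, both agents satisfy

$$v_i(X_i)\le\tfrac12\big(K(x+y)+kB\big)<Kx .$$

Thus $X$ is not extreme, and its total utility is below $K(x+y)$. Take the lottery over the two extreme allocations that gives agent 1 expected utility $\max\{v_1(X_1),Ky\}$. It gives agent 2 strictly more than $v_2(X_2)$. So $X$ is not fPO. ∎

*Proof of Theorem 6.1.* Closedness is Lemma 6.2. Part (a) follows from Lemmas 6.3 and 6.4(a), since all marginals of that gadget are nonpositive. For part (b), add $\mu|S|$ to the gadget with $\mu$ large enough to make all marginals positive, and apply Lemma 6.4(b). ∎

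Part (b) needs fewer operations for submodular goods. If a nondecreasing submodular valuation is not order-neutral, then Lemma 3.1 directly provides a gadget for Lemma 6.4(b). Restriction, endowment and direct sums then suffice.

The valuations in both cycle instances are gross substitutes, by Fact 2.3. So Theorem 4.1 does not extend to gross substitutes, even if one allows any fixed number of removed items and asks only for PO.

## 7 Conclusions and Future Work

Among closed classes of valuations, Theorems 4.1 and 6.1 show that the following conditions are equivalent:

- every valuation in the class is order-neutral submodular;
- every goods instance has an EF1 and fPO allocation;
- every chores instance has an EF1 and PO allocation;
- every instance has an EF[1,1] and fPO allocation;
- for some fixed $k$, every two-agent instance has an EFk and PO allocation.

We leave three questions. First, we do not know whether order neutrality is also necessary for goods when fPO is weakened to PO. A conjecture of Mackenzie and Suzuki [15] on weighted matroid rank valuations concerns this case. Second, we do not know whether every ONSUB mixed manna instance has an EF1 allocation once efficiency is dropped. Third, it would be useful to make Theorem 4.1 algorithmic beyond the marginal values of Theorem 5.1.
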